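# Global Analysis of Tilted Bianchi Class A Cosmologies at Late Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine the late-time behavior of expanding cosmologies of Bianchi types VI₀, VII₀ and VIII with a tilted $\gamma$-law perfect fluid, $2/3<\gamma<2$. No smallness is assumed. For type VII₀ we prove the conjecture of Hervik, van den Hoogen, Lim and Coley that the normalized curvature variable diverges along every solution, and we find the limits of all rotating solutions. For $\gamma\ge 4/3$ these are the predicted limits, except on a set of initial data which has measure zero but is not empty. For type VI₀ and $\gamma>6/5$, an extremely tilted equilibrium attracts every solution outside an invariant hypersurface. For type VIII, every solution is vacuum dominated if $\gamma\ge1$, and almost every solution becomes extremely tilted if $\gamma>1$.

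## 1. Introduction

In this paper we study spatially homogeneous solutions of the Einstein–Euler equations with zero cosmological constant. The pressure is $\gamma-1$ times the energy density, with $2/3<\gamma<2$. The fluid is *tilted*: it may move relative to the hypersurfaces of homogeneity, and it may therefore rotate [10].

We first recall the setting. A model is of Bianchi class A when its symmetry group is unimodular. Apart from type IX, these models expand forever. Type I admits no tilt, and the future of tilted type II is known [6]. There remain types VI₀, VII₀ and VIII. Type VII₀ contains the rotating homogeneous perturbations of the flat Friedmann universe, and type VIII is the most general of the three.

Let $\tau$ be the logarithm of the mean scale factor. In a Fermi-propagated frame the unknowns are the Hubble-normalized shear $\Sigma$ (symmetric and trace-free), structure matrix $N$ (symmetric) and density $\Omega>0$, and the fluid velocity $v$, with $V=|v|<1$. They satisfy the standard system [7]

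$$
\begin{cases}
\Sigma'=(q-2)\Sigma-[2N^2-(\operatorname{tr}N)N]^\circ+3[Qv^T]^\circ,\\
N'=qN+\Sigma N+N\Sigma,\\
\Omega'=2q\Omega-(3\gamma-2)\rho-2f-\langle\Sigma v,Q\rangle,\\
v'=Tv-\Sigma v+Nv\times v.
\end{cases}\tag{1.1}
$$

Here $^\circ$ denotes the trace-free part, and

$$
\rho=\frac{\Omega(1-V^2)}{1+(\gamma-1)V^2},\qquad Q=\frac{\gamma\Omega v}{1+(\gamma-1)V^2},\qquad f=\langle Q,v\rangle=\Omega-\rho,
$$

$$
q=\tfrac13\operatorname{tr}\Sigma^2+\tfrac12(3\gamma-2)\rho+f,\qquad T=\frac{(3\gamma-4)(1-V^2)+(2-\gamma)\langle\Sigma v,v\rangle}{1-(\gamma-1)V^2}.
$$

Thus $\rho$ is the normalized rest density, $Q$ the momentum density and $q$ the deceleration parameter. With $K=\frac1{12}(2\operatorname{tr}N^2-(\operatorname{tr}N)^2)$, the constraints are

$$
G:=\tfrac16\operatorname{tr}\Sigma^2+K+\Omega-1=0,\qquad 3Q_a=-\epsilon_{abc}(\Sigma N)_{bc}.\tag{1.2}
$$

Without tilt, the future of these models is well understood [8, 12, 13, 14]. With tilt, the expected attractors were identified in [3] for type VI₀, in [4] for type VII₀ and in [5] for type VIII. These works combine local analysis and numerical experiments with global arguments that cover part of the problem. In particular, Conjecture 3.2 of [4] asserts that $|\operatorname{tr}N|\to\infty$ for every solution of type VII₀. It is proved there for $\gamma<6/5$ and for irrotational fluids, which leaves out rotating radiation ($\gamma=4/3$).

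We prove this conjecture and give a global analysis of the three types. The main tool is a family of monotone functions. For $\gamma\ge6/5$ the useful member is built on the helicity of the fluid instead of its density. We also need a normal form that remains valid when the fluid resonates with the gravitational oscillations, and a volume argument showing that the exceptional solutions are negligible.

Section 2 treats the solvable types and compares our results with earlier ones. Section 3 treats type VIII.

## 2. Late-time analysis of types VI₀ and VII₀

### 2.1. Notation

This subsection also covers type VIII. After a change of orientation if necessary, the eigenvalues of $N$ satisfy one of the following:

- type VI₀: $N_1=0$ and $N_2N_3<0$;
- type VII₀: $N_1=0$ and $N_2,N_3>0$;
- type VIII: $N_1<0$ and $N_2,N_3>0$.

In each case $K\geq0$. Hence $\Sigma,\Omega,v$ are bounded and solutions exist for all $\tau\ge0$. The vector field extends smoothly to $\Omega=0$ and $V=1$.

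Let $e_1$ be a unit eigenvector for the simple eigenvalue $N_1$, and let $r=e_1'$. We use the frame $(e_1,e_2,e_3)$ with $e_A'=-r_Ae_1$ for $A=2,3$. As in [1, 5], we identify $e_1^\perp$ with $\mathbb C$ and put

$$
\Sigma_+=-\tfrac12\Sigma_{11},\quad X=\frac{\Sigma_{22}-\Sigma_{33}+2i\Sigma_{23}}{2\sqrt3},\quad Y=\frac{\Sigma_{12}+i\Sigma_{13}}{\sqrt3},\quad B=\frac{N_{22}-N_{33}+2iN_{23}}{2\sqrt3}.
$$

We also write $v_\perp=v_2+iv_3$, $Q_\perp=Q_2+iQ_3$, and

$$
\nu=N_2+N_3,\quad L=-\tfrac16N_1\nu,\quad W=|X|^2+|B|^2,\quad g=Q_\perp v_\perp,\quad f_\perp=|g|,\quad f_1=Q_1v_1.
$$

Then $f=f_1+f_\perp$. In an eigenframe of $N$ we have $r_A=\frac{N_1+N_A}{N_1-N_A}\Sigma_{1A}$. So $|r|\le\sqrt3|Y|$, and $r=-\sqrt3Y$ when $N_1=0$. System (1.1) gives

$$
\begin{aligned}
\Sigma_+'&=(q-2)\Sigma_++U,\\
X'&=(q-2)X-(\nu-N_1)B-rY+\tfrac{\sqrt3}2g,\\
B'&=(q+2\Sigma_+)B+\nu X,\qquad \nu'=(q+2\Sigma_+)\nu+12\operatorname{Re}(\bar XB),\\
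v_1'&=(T+2\Sigma_+)v_1+\operatorname{Re}\big((r-\sqrt3Y)\bar v_\perp\big)+\sqrt3\operatorname{Im}(\bar Bv_\perp^2),\\
v_\perp'&=\big(T-\Sigma_+-i(\tfrac\nu2-N_1)v_1\big)v_\perp-\sqrt3(X+iv_1B)\bar v_\perp-(r+\sqrt3Y)v_1,
\end{aligned}\tag{2.1}
$$

where

$$
U=-\sqrt3\operatorname{Re}(\bar rY)+\tfrac13N_1^2+L-2|B|^2+\tfrac12f_\perp-f_1.
$$

Put $c_\gamma=3-\frac32\gamma$. We have $K=|B|^2+L+N_1^2/12$, and the constraints give

$$
\Sigma_+^2+|X|^2+|Y|^2+K+\rho+f=1,\qquad 2-q=2K+c_\gamma\rho+f,\qquad Q_1=-2\operatorname{Im}(\bar XB).\tag{2.2}
$$

In an eigenframe of $N$ they also give

$$
\sqrt3\,Q_2=(N_3-N_1)\operatorname{Im}Y,\qquad \sqrt3\,Q_3=(N_1-N_2)\operatorname{Re}Y.\tag{2.3}
$$

Finally we introduce

$$
\Delta=N_2N_3=\tfrac14\nu^2-3|B|^2,\qquad R=\rho(1-V^2)^{-\gamma/2},\qquad D=\langle NQ,Q\rangle .
$$

Differentiating the second constraint in (1.2) gives

$$
Q'=(2q-2)Q-\Sigma Q+Nv\times Q.\tag{2.4}
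$$

From (1.1) and (2.4) we obtain

$$
\Delta'=2(q+2\Sigma_+)\Delta,\quad N_1'=(q-4\Sigma_+)N_1,\quad R'=(2q+2-3\gamma)R,\quad D'=(5q-4)D.\tag{2.5}
$$

The last two equations express conservation of particle number and of helicity. In type VII₀, $D\ne0$ is equivalent to $Q_\perp\neq0$, that is, to nonzero vorticity. The function $R$ is continuous up to $V=1$, it satisfies $R\le C\Omega$, and

$$
|Q|/R=\gamma V(1-V^2)^{\gamma/2-1}.\tag{2.6}
$$

The right side increases from $0$ to $\infty$ for $V\in[0,1)$.

### 2.2. Global results

All our monotone functions come from one identity.

**Lemma 2.1.** *Let $|a|<1$, $\kappa\in\mathbb R$ and $\ell=1+a\Sigma_+$. Suppose that $F>0$ satisfies $F'/F=2q-4+2\kappa\ell/(1-a^2)$. Then $Z=F/\ell^2$ satisfies*

$$
\frac\ell2(\ln Z)'=\frac{\kappa(\Sigma_++a)^2}{1-a^2}+\kappa(1-\Sigma_+^2)-(2-q)-aU.
$$

*Proof.* Use $\ell'=(q-2)\ell+(2-q)+aU$ and $\ell^2=(\Sigma_++a)^2+(1-a^2)(1-\Sigma_+^2)$. ∎

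**Theorem 2.2.**

1. *Every solution of type VII₀ satisfies $\nu\to\infty$.*
2. *For type VI₀ and $\gamma<6/5$, put $a=(3\gamma-2)/4$. Then $X,Y,\nu,V\to0$ and $(\Sigma_+,|B|^2,\Omega)\to(-a,\,a(1-a),\,1-a)$.*
3. *For type VI₀, $\gamma>6/5$ and $D\ne0$, we have $X,\nu,v_1\to0$ and*
$$(\Sigma_+,|B|^2,|Y|^2,\Omega,V)\to\left(-\tfrac25,\tfrac{12}{25},\tfrac3{25},\tfrac6{25},1\right).$$
4. *For type VI₀, $\gamma=6/5$ and $D\neq0$, we have $\Sigma_+\to-2/5$ and $X,v_1\to0$. The quantities $|B|,|Y|,\nu,\Omega,V$ converge, and $0<\lim V<1$.*

*Proof.* In a first step we choose the function. We set

$$
\begin{aligned}
a&=\tfrac25, & F&=|\Delta D|^{2/7} &&\text{if }\gamma\ge\tfrac65\text{ and }D\ne0,\\
a&=\tfrac14(3\gamma-2), & F&=|\Delta|^{a/(1+a)}R^{1/(1+a)}&&\text{otherwise.}
\end{aligned}
$$

In both cases (2.5) gives $F'/F=2q-4a(1-\Sigma_+)/(1+a)$. So Lemma 2.1 applies with $\kappa=2(1-a)$. Here $U=3|Y|^2-2|B|^2+\frac12f_\perp-f_1$, and (2.2) yields

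$$
\frac\ell2(\ln Z)'=\frac{2(\Sigma_++a)^2}{1+a}+(1-a)\big(2|X|^2+f_1\big)+(2-5a)\big(|Y|^2+\tfrac12f_\perp\big)+\tfrac12(3\gamma-2-4a)\rho.\tag{2.7}
$$

Every term is nonnegative in the situations of the theorem. Indeed, $a>2/5$ occurs only for type VII₀ with $D=0$, and then $Y=f_\perp=0$.

Hence $F$ is bounded below by a positive constant along the forward orbit. Since $\Delta=\frac12((\operatorname{tr}N)^2-\operatorname{tr}N^2)$, the function $F$ is continuous on the closure of the state space. At every $\omega$-limit point we therefore have $F>0$, so $\Delta\ne0$ and $\Omega>0$. The $\omega$-limit set is invariant, and $Z$ is constant on it. Thus each term of (2.7) vanishes there. Using also $X'=0$, we find on this set

$$
\Sigma_+=-a,\qquad X=0,\qquad v_1=0,\qquad \nu B=\sqrt3\,\big(Y^2+\tfrac12g\big).\tag{2.8}
$$

In a second step we prove item 1. If $\nu\not\to\infty$, there is an $\omega$-limit point, because all the other variables are bounded. At this point $\Delta>0$, so $\nu>2\sqrt3|B|$. Then (2.8) gives $2|B|^2\le|Y|^2+\frac12f_\perp$, and so $U\ge0$. It follows that $\Sigma_+'\ge a(2-q)>0$. This contradicts $\Sigma_+\equiv-a$.

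We now consider type VI₀. Here $|\nu|<2\sqrt3|B|$, so the $\omega$-limit set is nonempty, compact and connected. We work at a point of this set.

If $\gamma<6/5$, then (2.7) also gives $Y=0$ and $v=0$. Since $B\neq0$, (2.8) gives $\nu=0$. The equation $\Sigma_+'=0$ becomes $|B|^2=a\Omega$, while $|B|^2+\Omega=1-a^2$. This proves item 2.

Let $\gamma\ge6/5$ and $D\ne0$. Then $D\neq0$ at the limit point too, and $(5\gamma-6)\rho=0$ there. Take an eigenframe, so that $B$ is real. By (2.3), $\operatorname{Im}Y^2=-6Q_2Q_3/\Delta$. This and $\operatorname{Im}g$ are both positive multiples of $Q_2Q_3$, so (2.8) forces $Q_2Q_3=0$. We label the axes so that $Q_3=0$, which means that $N_2$ is the eigenvalue with the sign of $D$.

Put $b=B^2$, $y=|Y|^2$ and $\lambda=\nu/(2\sqrt3B)\in(-1,1)$. Note that $|Q|^2=f(f+\gamma\rho)$. The first equation of (2.2), the equation $\Sigma_+'=0$, (2.8) and (2.3) become, respectively,

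$$
b+y+\rho+f=\tfrac{21}{25},\quad 20b=8\rho+15f+50y,\quad 4\lambda b=f-2y,\quad yb(1-\lambda)^2=f\big(f+\tfrac65\rho\big).
$$

The first three equations give

$$
2y=b(1-\lambda)-\tfrac6{25},\qquad f=b(1+3\lambda)-\tfrac6{25},\qquad \rho=\tfrac65-\tfrac52b(1+\lambda).\tag{2.9}
$$

With $\beta=25b$, the fourth becomes

$$
(1+\lambda)^2(5-\lambda)\beta^2-6(\lambda^2+28\lambda+15)\beta+360=0.\tag{2.10}
$$

If $\gamma>6/5$, then $\rho=0$. So $V=1$ and $\beta=12/(1+\lambda)$, and (2.10) reduces to $\lambda(\lambda+5)=0$. Hence $\lambda=0$, which proves item 3.

If $\gamma=6/5$, then $R^5/D^2$ is a positive constant by (2.5). We have $R^5=\gamma^{-3}\rho^2(f+\gamma\rho)^3$ and $D^2=3b(1+\lambda)^2|Q|^4$. So all limit points satisfy

$$
\rho^2(f+\gamma\rho)=c\,b(1+\lambda)^2f^2
$$

with the same $c>0$. By (2.9) this is a polynomial equation in $(\beta,\lambda)$. It fails at the point $(12,0)$ of the curve (2.10). That curve is irreducible: its coefficients have no common factor in $\mathbb C[\lambda]$, and its discriminant $36(\lambda^4+96\lambda^3+694\lambda^2+480\lambda+25)$ is not a square. The two curves therefore meet in finitely many points, and connectedness gives convergence. Finally, $D\ne0$ and $R>0$ at the limit give $0<V<1$. ∎

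*Remark 1.* Quotients such as $Z$ are classical for Bianchi models, and their Hamiltonian origin is explained in [2]. A family of them was used for tilted type II in [6]. For $a=(3\gamma-2)/4$ our function is a power of the function $Z_2$ of [4], and $D$ enters the function $Z_3$ of that paper. The rule $a=\min\{(3\gamma-2)/4,\,2/5\}$ is the device used in Liapunov proofs of competitive exclusion, as in [9]. One builds the function on the component that survives, and the other component then appears with a favorable sign.

### 2.3. Application to the limits of type VII₀

We need three tools, which we establish for both types VII₀ and VIII. For the first two we assume $\nu\to\infty$. By (2.2) and (2.3), $N_1=O(1/\nu)$ and $|r|+|Y|=O(|Q_\perp|/\nu)$. In pointwise estimates of this kind the constants depend only on $\gamma$, provided $\nu\ge10$.

The first tool is averaging, in the manner of [14]. We call a function *slow* if it is bounded and has a bounded derivative. By (1.1) and (2.1), the functions $\Sigma_+,\Omega,V^2,v_1,W,L$ are slow. Hence so are $\rho,f_1,f_\perp$. We write $\chi_1\simeq\chi_2$ if $\chi_1-\chi_2=\theta'+O(1/\nu)$ for some $\theta=O(1/\nu)$. This relation is preserved under multiplication by slow functions. Since

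$$
\big(\operatorname{Re}(\bar XB)/\nu\big)'=|X|^2-|B|^2+O(1/\nu),
$$

we have

$$
2-q\simeq2L+W+c_\gamma\rho+f,\qquad U\simeq L-W+\tfrac12f_\perp-f_1,\qquad \Sigma_+^2+W+L+\Omega=1+O(\nu^{-2}).\tag{2.11}
$$

Integration and the Lipschitz continuity of slow functions give two rules.

- **(A)** Let $Z$ be bounded above, and let $(\ln Z)'\simeq\chi$ up to an integrable term, with $\chi\ge0$ slow. Then $\int_0^\tau\chi=o(\tau)$. If $1/\nu$ is integrable, then $\chi$ is integrable and tends to $0$.
- **(B)** If $\Sigma_+$ converges and $\Sigma_+'\simeq\chi$ with $\chi$ slow, then $\chi\to0$.

The second tool controls the wave amplitudes $\psi_\pm=X\pm iB$. By (2.2), $|\psi_\pm|^2=W\pm Q_1$. Put

$$
h(\tau)=\exp\int_0^\tau(q-1+\Sigma_+),\qquad \varepsilon(\tau)=\frac1{\nu(\tau)}+h(\tau)\int_\tau^\infty\frac{ds}{\nu h}.
$$

**Lemma 2.3.** *If $1/(\nu h)$ is integrable, there are constants $I_\pm\ge0$ such that $|\psi_\pm|=I_\pm h+O(\varepsilon)$.*

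*Proof.* By (2.1),

$$
\psi_\pm'=(\pm i\nu+q-1+\Sigma_+)\psi_\pm-(1+\Sigma_+)\psi_\mp+\tfrac{\sqrt3}2g+O(1/\nu).
$$

Moreover $v_\perp'=-\frac i2\nu v_1v_\perp+O(|v_\perp|)$. The forcing $g$ thus becomes resonant as $|v_1|\to1$, but it vanishes there at a sufficient rate, as we now check.

By (1.1), $(1-V^2)'=O(1-V^2)$. So $1-v_1^2=(1-V^2)+|v_\perp|^2$ has a bounded logarithmic derivative. Also $g$ is $v_\perp^2$ times a slow function. Hence

$$
g_\pm=\frac{g}{1\pm v_1}=(1\mp v_1)\frac{g}{1-v_1^2}
$$

is bounded and satisfies $g_\pm'=-i\nu v_1g_\pm+O(1)$. Define

$$
\varphi_\pm=\psi_\pm\pm\frac i{2\nu}\Big[(1+\Sigma_+)\psi_\mp-\sqrt3\,g_\pm\Big].
$$

Differentiation gives $\varphi_\pm'=(\pm i\nu+q-1+\Sigma_+)\varphi_\pm+O(1/\nu)$. Equivalently,

$$
\Big(h^{-1}e^{\mp i\int_0^\tau\nu}\,\varphi_\pm\Big)'=O\big(1/(\nu h)\big).\tag{2.12}
$$

We integrate from $\tau$ to $\infty$ and use $\varphi_\pm-\psi_\pm=O(1/\nu)$. ∎

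The third tool is a volume formula. By (1.2) and (2.6), the variables $(\Sigma,N,R)$ determine $Q,v,\Omega$ smoothly. On the state space we consider the smooth positive measure

$$
m=\delta(G)\,d\Sigma\,dN\,d\ln R\quad\text{(type VIII)},\qquad m=\delta(G)\,\delta(\det N)\,d\Sigma\,dN\,d\ln R\quad\text{(type VII}_0).
$$

The words "null" and "almost every" refer to $m$, or equivalently to Lebesgue measure in charts.

**Lemma 2.4.** *The divergence of the flow with respect to $m$ is $11q-10$ for type VIII and $8q-10$ for type VII₀.*

*Proof.* Extend the equations for $(\Sigma,N,\ln R)$ to $\mathbb R^{12}$, defining $q$ by $2-q=2K+c_\gamma\rho+f$. Equation (2.4) remains valid. As a function of $(R,Q)$, the density satisfies

$$
d\Omega=\rho\,d\ln R+\langle v,dQ\rangle,\tag{2.13}
$$

as one checks from (2.6). Hence the equation for $\Omega$ in (1.1) also remains valid. Adding to it the derivatives of $\frac16\operatorname{tr}\Sigma^2$ and $K$ gives $G'=2(q-2)G$.

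Let $\mathcal E=\Sigma\,\partial_\Sigma+N\partial_N+2\partial_{\ln R}$. By homogeneity $\mathcal E(q-2)=2(q-2)$, so the part $(q-2)\mathcal E$ of the vector field has divergence $13(q-2)$. The remaining term $2N$ in $N'$ contributes $12$. The term $\Sigma N+N\Sigma$ contributes nothing, because $\operatorname{tr}\Sigma=0$.

For fixed $N$ and $R$, the stress term is the composite $\Sigma\mapsto Q\mapsto3[Qv^T]^\circ$, whose first map is linear. Its divergence equals that of the reversed composite $Q\mapsto Nv\times Q$. This vanishes, since $v$ is a radial multiple of $Q$, while $NQ\times Q$ is divergence-free and orthogonal to $Q$.

The total divergence is thus $13q-14$. We subtract $2(q-2)$ for the factor $\delta(G)$. Since $(\det N)'=3q\det N$, we subtract a further $3q$ for the factor $\delta(\det N)$. ∎

Writing $N$ in terms of $(e_1,N_1,\nu,B)$ produces the Jacobian factor $(N_2-N_1)(N_3-N_1)$. By (2.3), replacing $Y$ by $Q_\perp$ removes it. Hence

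$$
d\Sigma\,dN=\text{const}\cdot de_1\,dN_1\,d\nu\,dB\,d\Sigma_+\,dX\,dQ_\perp.\tag{2.14}
$$

We use Lemma 2.4 through the following rule.

- **(C)** Suppose that $e^{k\tau}m(S_\tau)\to0$. Consider the data whose orbit, for all large $\tau$, lies in $S_\tau$ at time $\tau$ and has integrated divergence at least $-k\tau$. They form a null set.

Indeed, the data satisfying both conditions for all integers $\tau\ge j$ have measure at most $e^{k\tau}m(S_\tau)$ for each such $\tau$.

**Theorem 2.5.** *Consider a solution of type VII₀. If $\gamma<4/3$, then $\Omega\to1$ and $\Sigma,B,V\to0$. If $\gamma\ge4/3$ and $D\ne0$, then exactly one of the following holds.*

1. *$\Sigma_+\to0$, and $W,\Omega,V,v_1$ converge. The limits satisfy $W=1-\Omega=\frac12f_\perp-f_1>0$. For $\gamma=4/3$ they satisfy $0<V<1$. For $\gamma>4/3$ they satisfy*
$$V=1,\qquad |v_1|\le\tfrac13,\qquad \Omega=\frac2{3(1-v_1^2)}.$$
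2. *$W=O(e^{-2\tau})$ and $(\Sigma_+,\Omega,\rho)\to(\alpha,\,1-\alpha^2,\,1-2\alpha)$, where $\alpha=\min\{3\gamma-4,\frac12\}$.*

*For each $\gamma\ge4/3$, the data leading to the second alternative form a nonempty null set.*

*Proof.* By Theorem 2.2, $\nu\to\infty$. Since $L=0$, (2.11) gives

$$
q-1\simeq\Sigma_+^2+\tfrac12(3\gamma-4)\rho.\tag{2.15}
$$

Let $\gamma<4/3$. Then $(\ln R)'\simeq2\Sigma_+^2+(4-3\gamma)(1-\rho)$. By (A), the time averages of $\Sigma_+^2$ and $1-\rho$ tend to $0$. So the average of $(\ln\Delta)'=2q+4\Sigma_+$ tends to $3\gamma-2>0$, and $1/\nu$ is integrable. A second use of (A) gives $\rho\to1$. The first assertion follows from (2.2).

From now on $\gamma\ge4/3$ and $D\ne0$. Put

$$
x=\int_0^\tau\Sigma_+,\qquad z=\int_0^\tau(q-1),\qquad p=|D|^{1/2}\Delta^{-1/4}.
$$

By (2.5),

$$
p=p(0)\,e^{2z-x},\qquad \sqrt\Delta=\sqrt{\Delta(0)}\;e^{\tau+z+2x},\qquad h=e^{z+x}.\tag{2.16}
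$$

The function $p=|Q_\perp|(1+O(1/\nu))$ is bounded, so $x\ge2z-C$. By (2.15), $z\ge-o(\tau)$. Hence $\nu\ge2\sqrt\Delta$ grows exponentially. Using (2.15) again, we find that

$$
z-\int_0^\tau\Big(\Sigma_+^2+\tfrac12(3\gamma-4)\rho\Big)\quad\text{converges.}\tag{2.17}
$$

So $z$ and $x$ are bounded below, $\nu\ge ce^\tau$ and $h\ge c$. Since $\Sigma_+^2+\Sigma_+\ge-\frac14$, we also have $h(\tau)/h(s)\le Ce^{(s-\tau)/4}$ for $s\ge\tau$. Thus Lemma 2.3 applies, with $\varepsilon=O(e^{-\tau})$.

*The case $(I_+,I_-)\ne(0,0)$.* Then $h$ is bounded, so $z+x\le C$. Together with $x\ge2z-C$, this shows that $z$ and $x$ are bounded. By (2.17), $z$ converges and $\Sigma_+\to0$. Consequently

$$
W=c_1e^{2x}+o(1),\qquad Q_1=c_2e^{2x}+o(1),\qquad |Q_\perp|=c_3e^{-x}+o(1),
$$

with $c_1,c_3>0$. Moreover $R=R(0)e^{2z-(3\gamma-4)\tau}$ has a limit $R_\infty$, which is positive exactly when $\gamma=4/3$.

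Write $\Omega=\Phi(R,|Q|)$. By (2.13) and (2.6), $\Phi$ is convex and nondecreasing in $|Q|$. Since $0\le\Omega-|Q|\le R$, it extends continuously by $\Phi(0,|Q|)=|Q|$. Because $W+\Omega\to1$, every limit point $\xi$ of $x$ solves

$$
c_1e^{2\xi}+\Phi\Big(R_\infty,\sqrt{c_2^2e^{4\xi}+c_3^2e^{-2\xi}}\Big)=1.
$$

The left side is strictly convex in $\xi$, so there are at most two solutions. The limit points form an interval, and therefore $x$ converges.

Hence $W,\Omega,Q_1,|Q|$ converge. By (2.6), so do $V$ and $v_1$, with the stated values of $\lim V$. Rule (B) gives $W=\frac12f_\perp-f_1$ in the limit. If $V=1$, this reads $W=\frac12\Omega(1-3v_1^2)$. The relations $W+\Omega=1$ and $|Q_1|\le W$ then complete the first alternative.

*The case $I_+=I_-=0$.* Then $W$ and $f_1$ are $O(e^{-2\tau})$. Put

$$
\mu=\frac{\alpha(2-\alpha)}{1-\alpha^2}\in[0,1],\qquad\text{so that}\qquad 1-\mu=\frac{1-2\alpha}{1-\alpha^2}.\tag{2.18}
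$$

Lemma 2.1 applies with $a=-\alpha$, $\kappa=1-\alpha/2$ and the bounded function $F=p^\mu R^{1-\mu}$. It gives

$$
\ell\,(\ln Z)'=\frac{(2-\alpha)(\Sigma_+-\alpha)^2}{1-\alpha^2}+(3\gamma-4-\alpha)\rho+O(e^{-2\tau}).
$$

By (A), $\Sigma_+\to\alpha$ and $(3\gamma-4-\alpha)\rho\to0$. By (B), $(1-2\alpha)f-\alpha(2-\alpha)\rho\to0$. Since $\rho+f\to1-\alpha^2$, the second alternative follows.

*The second alternative is null.* Such an orbit eventually lies in

$$
S_\tau=\big\{|X|,|B|\le e^{-9\tau/10},\ |\ln R|\le5\tau,\ \nu\ge10,\ \max(2\Sigma_+,\rho)\ge\tfrac13\big\}.
$$

Use the coordinates (2.14). We have $\delta(\det N)=\delta(N_1)/\Delta$, and $1/\Delta$ is integrable over $\nu\ge10$. We integrate $\delta(G)$ in $\Sigma_+$ where $\partial G/\partial\Sigma_+=2\Sigma_+\ge\frac13$. Elsewhere we integrate it in $\ln R$, using $\partial G/\partial\ln R=\rho\ge\frac13$. This gives $m(S_\tau)\le C\tau e^{-18\tau/5}$. The integrated divergence $8z-2\tau$ eventually exceeds $-3\tau$, so (C) applies.

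*The second alternative occurs.* Take data with $\Sigma_+=0$, $Q_\perp=\frac14$, $\nu=\nu_0$ large, and real $X,B$ such that $w=X+iB$ lies in the disk $|w|\le\frac12$. The constraints determine $Y$, $\Omega$ and $v$, with $V<1$. By (2.1) and (2.3), the variables $X,B,v_\perp$ stay real and $v_1$ stays zero.

As long as $z\ge-1$ and $\nu\geq10$, (2.16) gives $x\ge-C$, $h\ge c$ and $\nu\ge c\nu_0e^\tau$. Then (2.15) gives $z\ge-C/\nu_0$. The constants do not depend on $w$ or $\nu_0$. For large $\nu_0$ these bounds therefore hold for all $\tau\geq 0$.

By (2.12), $h^{-1}e^{-i\int_0^\tau\nu}\varphi_+$ converges uniformly to a continuous function $\Lambda(w)=w+O(1/\nu_0)$. Brouwer's theorem, applied to $w\mapsto w-\Lambda(w)$, gives a zero of $\Lambda$. For this datum $I_+=0$. Since $|\psi_-|=|\psi_+|$, also $I_-=0$. ∎

### 2.4. Comparison with known results

1. Item 1 of Theorem 2.2 is Conjecture 3.2 of [4]. For $6/5\le\gamma<4/3$, isotropization of rotating solutions was obtained there only under this conjecture.

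2. The limits in the first alternative of Theorem 2.5 are the equilibria $\widetilde P_3$ and $\widetilde P_4$ of the averaged system in [4], where their linear stability is studied. We show that they attract almost every solution of the full system. The irrotational case $D=0$ is treated in [1, 11].

3. Theorem 4.1 of [4] states that $V\to1$ for all rotating solutions with $\gamma>4/3$. Its argument does not cover vanishing averaged amplitudes. For $4/3<\gamma<3/2$ our second alternative has $\lim\rho>0$. In that range the statement therefore holds almost everywhere, but not everywhere.

4. The limits for type VI₀ are the local attractors found in [3]. A footnote in [4] announces, without details, that they are global. Item 2 of Theorem 2.2 does follow from the function $Z_2$ of that paper, and we do not claim it as new. That function is shown to be monotone for rotating fluids only when $\gamma\le6/5$, and we know of no published proof of item 3.

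## 3. The general case: type VIII

**Theorem 3.1.** *Consider a solution of type VIII, and put $\alpha=\frac12\min\{3\gamma-2,1\}$.*

1. *The variable $\nu$ grows exponentially, $W\to0$, and*
$$(\Sigma_+,L,\Omega)\to\big(\alpha,\ \alpha(2-\alpha),\ 1-2\alpha\big).$$
*In particular $\Omega\to0$ whenever $\gamma\ge1$.*
2. *If $\gamma\le1$, then $V\to0$.*
3. *If $\gamma>1$, then $V\to1$ for almost every initial condition.*

*Proof.* We first recall why $\nu\to\infty$ [5, Theorem 3.1]. The function $|\det N|$ increases, with logarithmic derivative $3q$. If $\nu\not\to\infty$, there is an $\omega$-limit orbit on which $\det N$ is a nonzero constant. On it $q\equiv0$, so $\Sigma\equiv0$ and $\Omega\equiv0$. Then $X'=0$ gives $B=0$, and so $\Sigma_+'=\frac13N_1^2+L>0$. This is a contradiction.

Define $\mu$ by (2.18). We apply Lemma 2.1 with $a=-\alpha$, $\kappa=2-\alpha$ and

$$
F=\big(|N_1|\sqrt\Delta\big)^\mu R^{1-\mu}.
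$$

This function is bounded, because $|N_1|\sqrt\Delta\le3L\le3$. By (2.11),

$$
\frac\ell2(\ln Z)'\simeq\frac{(2-\alpha)(\Sigma_+-\alpha)^2}{1-\alpha^2}+(1-2\alpha)(W+f_1)+\big(1-\tfrac\alpha2\big)f_\perp+\tfrac12(3\gamma-2-2\alpha)\rho.\tag{3.1}
$$

By (A), the time average of $(\Sigma_+-\alpha)^2$ tends to $0$. Since $q\ge2\Sigma_+^2$, the function $|\det N|$ grows exponentially. So does $\nu$, because $|\det N|\le\frac32\nu$. Rule (A) now shows that each term on the right of (3.1) tends to $0$. Rule (B) then gives

$$
(1-2\alpha)L-(1+\alpha)(W+f_1)-\alpha(2-\alpha)\rho\to0.
$$

If $\alpha=\frac12$, this forces $W,f_1,\rho\to0$. If $\alpha<\frac12$, we already know that $W,f\to0$. In both cases $L+\rho\to1-\alpha^2$, and item 1 follows. For $\gamma<1$ we have $f\to0$ and $\lim\Omega>0$, so $V\to0$.

Now let $\gamma\ge1$. Then $q\to\frac12$, $\Sigma_+\to\frac12$ and $|N_1|\sqrt\Delta\to\frac94$. By (2.5), the logarithmic derivative of $h^2/(|N_1|\sqrt\Delta)$ is $4\Sigma_+-2$. Writing $\asymp$ for equality up to factors bounded above and below by positive constants, we get

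$$
h\asymp\exp\Big(-\int_0^\tau(1-2\Sigma_+)\Big)=e^{o(\tau)},\qquad \nu=e^{3\tau/2+o(\tau)},\qquad R=e^{-3(\gamma-1)\tau+o(\tau)}.\tag{3.2}
$$

Lemma 2.3 applies, with $\varepsilon\le e^{-3\tau/2+o(\tau)}$. Since $W\to0$, we have $h\to0$ unless $I_+=I_-=0$. Also $D=N_1Q_1^2+(\frac\nu2+O(1))|Q_\perp|^2$, and $|D|\le e^{-3\tau/2+o(\tau)}$ by (2.5). Therefore

$$
Q_1=\tfrac12(I_+^2-I_-^2)h^2+O\big(e^{-3\tau/2+o(\tau)}\big),\qquad |Q_\perp|\le e^{-3\tau/2+o(\tau)}.\tag{3.3}
$$

If $\gamma=1$, then $(\ln(R/h^2))'=1-2\Sigma_+$, so $R\asymp h$. By (3.3), $|Q|/R\to0$. In view of (2.6), this completes item 2.

Finally let $\gamma>1$. We discard the null set $\{D=0\}$ and distinguish four cases.

(i) $I_+\ne I_-$. By (3.2) and (3.3), $|Q|/R\to\infty$. So $V\to1$.

(ii) $I_+=I_->0$ and $\gamma\ge3/2$. The function $p=|D|^{1/2}\Delta^{-1/4}$ satisfies $p\le C|Q|$ and

$$
\big(\ln(p/R)\big)'=3\gamma-4-\Sigma_+\ge\tfrac12(1-2\Sigma_+).
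$$

Thus $|Q|/R\ge ch^{-1/2}\to\infty$, and again $V\to1$.

(iii) $I_+=I_-=0$. Then $|Q_1|\le W\le e^{-3\tau+o(\tau)}$.

(iv) $I_+=I_->0$ and $\gamma<3/2$. By (2.6), (3.2) and (3.3), we have $V\le e^{-3(3/2-\gamma)\tau+o(\tau)}$ and $Q_1/h^2\to0$. Equation (2.4) gives

$$
Q_1'=2(q-1+\Sigma_+)Q_1+O(V|Q_\perp|).
$$

Integrating $(Q_1/h^2)'$ from $\tau$ to $\infty$, we get $|Q_1|\le e^{-3\tau/2-3(3/2-\gamma)\tau+o(\tau)}$.

It remains to show that cases (iii) and (iv) are null. There is $\eta>0$, depending only on $\gamma$, such that in these cases the orbit eventually lies in

$$
S_\tau=\big\{e^\tau\le\nu\le e^{2\tau},\ |\ln R|\le5\tau,\ |Q_\perp|\le e^{-(3/2-\eta/4)\tau},\ |Q_1|\le e^{-(3/2+\eta)\tau}\big\}.
$$

In the coordinates (2.14) we have $\partial G/\partial N_1=-\nu/6+O(1)$. Integrating $\delta(G)$ in $N_1$ therefore produces a factor $O(1/\nu)$. The set $\{|X|,|B|\le1,\ |\operatorname{Im}(\bar XB)|\le s\}$ has measure $O(s)$, since $1/|B|$ is locally integrable in the plane. Hence

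$$
m(S_\tau)\le C\tau^2e^{-(9/2+\eta/2)\tau}.
$$

The divergence $11q-10$ tends to $-9/2$. So (C) applies with $k=9/2+\eta/4$, which proves item 3. ∎

*Remark 2.* Hervik and Lim [5] proved that $\nu\to\infty$, and that $V\to0$ for $\gamma<1$. They obtained the limits of Theorem 3.1 from a local analysis of an averaged system, supported by numerical experiments. Without tilt and for $\gamma\ge1$, the limits in item 1 are due to [8]. Item 3 cannot hold for all data, since $v=0$ is invariant.

## 4. Conclusion

We have described the future of tilted perfect fluid models of types VI₀, VII₀ and VIII for all $2/3<\gamma<2$. Together with [6], this gives the generic late-time state of every tilted class A type other than IX.

In the solvable types, the choice between density and helicity in the monotone function is decided at $\gamma=6/5$. For type VI₀ this value separates two attractors. For type VII₀ both choices exclude $\omega$-limit points, which proves the conjecture of [4], and the final state changes instead at $\gamma=4/3$. For type VIII the threshold is $\gamma=1$.

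We have not treated the invariant set $D=0$ of type VI₀ when $\gamma\ge6/5$, which contains other equilibria [3].
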